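\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\x}{{\tt x}}\newcommand{\ii}{{\tt i}}
\newcommand{\ol}{\overline}\newcommand{\Sym}{{\sf S}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fin}{\ {\scriptsize$\blacksquare$}}

\begin{document}

\title{Positive definite sums of squares without rational certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and overview of the contents}
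This paper concerns forms with rational coefficients that are sums of squares of real forms, but not of rational forms. We determine all the degrees and numbers of variables in which such a form can be positive definite. In particular, we disprove a conjecture of Capco and Scheiderer on ternary sextics.

Let $f$ be a real form of degree $2d$ in $\x:=(x_1,\ldots,x_n)$ and let $E$ be a subfield of $\R$. We say that $f$ is \emph{$E$-sos} if it is a sum of squares in $E[\x]$. It is \emph{positive definite} if $f>0$ on $\R^n\setminus\{0\}$, and \emph{nonsingular} if its gradient has no zero in $\C^n\setminus\{0\}$. The gradient of a nonnegative form vanishes at its real zeros, so a nonsingular $\R$-sos form is positive definite.

The subject began with a question of Sturmfels.

\begin{itemize}
\item[] \textit{Question A.} Is every $\R$-sos form with rational coefficients $\Q$-sos?
\item[] \textit{Answer A.} No. Scheiderer \cite[Thm.2.1]{sch} found counterexamples for all $n\geq3$ and $2d\geq4$. One of them is
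\begin{equation}\label{F}
F:=x^4+xy^3+y^4-3x^2yz-4xy^2z+2x^2z^2+xz^3+yz^3+z^4.
\end{equation}
\end{itemize}

\noindent These forms have real zeros. A rational certificate would have to vanish at all the Galois conjugates of those zeros, and there are too many of them. Scheiderer asked whether there are also positive definite, or even nonsingular, counterexamples \cite[5.1]{sch}. Laplagne \cite{la2} found one: a nonsingular quartic in eight variables.

\begin{itemize}
\item[] \textit{Question B.} For which pairs $(n,2d)$ is there a positive definite form in $\Q[\x]$ that is $\R$-sos but not $\Q$-sos?
\end{itemize}

\noindent There is none in \emph{Hilbert's cases} $n\leq2$, $2d=2$ and $(n,2d)=(3,4)$. The first remaining pairs are $(3,6)$ and $(4,4)$. Capco and Scheiderer \cite{cs} proved that, for these two pairs, all the possible examples lie in a Zariski-thin subset of the boundary of the cone of sums of squares. They conjectured in \cite[\S1]{cs} that \emph{every positive definite $\R$-sos ternary sextic with rational coefficients is $\Q$-sos}.

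\begin{itemize}
\item[] \textit{Answer B} (Theorem \ref{main}). Such a form exists if and only if $(n,2d)$ is not one of Hilbert's cases, and then it can be chosen nonsingular. In particular, the conjecture is false.
\end{itemize}

\noindent For ternary sextics, one can ask for more.

\begin{itemize}
\item[] \textit{Question C.} How small can the field of coefficients of a certificate be, when it cannot be $\Q$?
\item[] \textit{Answer C} (Theorem \ref{sextic} and Proposition \ref{odd}). For each cubic field $K\subset\R$ with only one real embedding, there is a nonsingular rational ternary sextic that is $E$-sos precisely when $K\subset E$. A field of degree $2$ never suffices, even if one only asks it to contain the entries of a positive semidefinite Gram matrix.
\end{itemize}

The idea is to use the Galois conjugates of a Gram matrix in place of those of a real zero. If $f$ is rational, each conjugate of a Gram matrix of $f$ is again a Gram matrix of $f$, but it need not be real or positive semidefinite. We look for identities that produce several conjugate Gram matrices of low rank for the same form. We then arrange that one of them is the only positive semidefinite Gram matrix of that form. This last requirement is met on an open set of parameters, so it is enough to check it at one real point.

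\medskip
\textsc{Section \ref{s2}} introduces exposed systems of forms, which provide this open condition.

\textsc{Section \ref{s3}} deals with ternary sextics. Our examples are the discriminants $(\tr P)^2-4\det P$, where $P$ is the product of three Galois conjugate $2\times2$ matrices of linear forms.

\textsc{Section \ref{s4}} treats quaternary quartics and ternary octics. Here we split a rational quadratic relation among forms into two halves, conjugate over a real quadratic field.

\textsc{Section \ref{s5}} covers ternary forms of degree at least $10$ and completes the classification.

Appendix \ref{app} contains the explicit calculations, all of which can be checked by hand. The counterexamples themselves are obtained from these explicit data by small perturbations.

\subsection{Earlier work on this question}
$(\mathrm{i})$ Hillar \cite{hi} answered Question A in the affirmative for forms that have a positive definite Gram matrix, and for forms that are sums of squares over a totally real field. Laplagne \cite{la1} showed that sums of squares do not descend from number fields of odd degree, by means of a quaternary quartic with real zeros. Theorem \ref{sextic} gives nonsingular ternary examples of this phenomenon.

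$(\mathrm{ii})$ Positive definite forms on the boundary of the cone of sums of squares were described by Blekherman \cite{bl} in the cases $(3,6)$ and $(4,4)$. The use of complete intersections, and of linear functionals coming from Cayley--Bacharach relations, is due to him. Section \ref{s2} and Lemma \ref{grid} follow his method; see also \cite{lv} for higher degrees. The uniqueness of the certificate in the two minimal cases is proved in \cite[Cor.3.5]{cs}.

$(\mathrm{iii})$ The example of \cite{la2} combines a form without rational certificates with a positive definite boundary form in four new variables. Subsection \ref{high} uses the same idea of combining two such pieces, without adding variables.

\subsection{Conventions}
We denote $E[\x]_d$ the space of forms of degree $d$ over a field $E\subset\C$. The variables are called $x,y,z$ if $n=3$ and $w,x,y,z$ if $n=4$. Complex conjugation and Galois automorphisms act on coefficients only. We set $\ii:=\sqrt{-1}$ and $\omega:=e^{2\pi\ii/3}$. Common zeros of forms are taken in $\PP^{n-1}(\C)$. The words `open' and `dense' refer to the Euclidean topology, unless the Zariski topology is mentioned.

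\section{Gram tensors and exposed systems}\label{s2}

\emph{Throughout this section, $n$ and $d$ are fixed positive integers.}

\subsection{Gram tensors}
Let $\Sym V$ be the space of symmetric tensors in $V\otimes V$ and let $\mu:\Sym(\C[\x]_d)\to\C[\x]_{2d}$ be the multiplication map.

\begin{defn}
A \emph{Gram tensor} of $f\in\C[\x]_{2d}$ is a tensor $\vartheta$ with $\mu(\vartheta)=f$. The \emph{range} of $\vartheta$ is the smallest subspace $U$ with $\vartheta\in\Sym U$, and its \emph{rank} is $\dim U$. We say that $\vartheta$ is \emph{psd} if $\vartheta=\sum_ip_i\otimes p_i$ for some real forms $p_i$.\fin
\end{defn}

In the monomial basis, these are the usual Gram matrices. An $E$-sos form has a psd Gram tensor with coefficients in $E$. The converse holds for $E=\R$ and for $E=\Q$: diagonalize, and write each positive coefficient as a sum of squares. We recall an observation of Hillar \cite[Thm.1.2]{hi}.

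\begin{lem}\label{interior}
If $f\in\Q[\x]_{2d}$ lies in the interior of the cone of $\R$-sos forms, then $f$ is $\Q$-sos.
\end{lem}
\begin{proof}
Subtracting from $f$ a small multiple of the sum of the squares of all monomials, we see that $f$ has a positive definite Gram matrix. The real Gram matrices of $f$ form an affine space defined over $\Q$, whose rational points are dense.
\end{proof}

\subsection{Exposed systems}

\begin{defn}
Let $g=(g_1,\ldots,g_n)$ be real forms of positive degrees $\leq d$, and let $I$ be the ideal they generate in $\R[\x]$. We say that $g$ is \emph{$d$-exposed} if:
\begin{itemize}
\item $g_1,\ldots,g_n$ have no common zero;
\item there is a linear map $\ell:\R[\x]_{2d}\to\R$ such that the quadratic form $p\mapsto\ell(p^2)$ on $\R[\x]_d$ is positive semidefinite with kernel $I_d$.
\end{itemize}
An $n$-dimensional subspace of $\R[\x]_d$ is \emph{$d$-exposed} if its bases are.\fin
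\end{defn}

Observe that $\ell$ vanishes on $I_d\cdot\R[\x]_d=I_{2d}$.

\begin{lem}\label{open}
The $d$-exposed systems of given degrees form an open set.
\end{lem}
\begin{proof}
The systems without common zeros form an open set. They are regular sequences, so $\dim I_d$ and $\dim I_{2d}$ are constant on this set. Hence $I_d$ and the annihilator of $I_{2d}$ vary continuously with $g$. Given an exposed system, fix a complement $V$ of $I_d$ in $\R[\x]_d$. For each nearby system, $V$ is still a complement of $I_d$, and the annihilator of $I_{2d}$ contains a functional $\ell'$ close to $\ell$. The form $p\mapsto\ell'(p^2)$ is positive definite on $V$ and has $I_d$ in its kernel, as required.
\end{proof}

\begin{lem}\label{rigid}
Let $g$ be a $d$-exposed system with ideal $I$. We have:
\begin{itemize}
\item[$(\mathrm{i})$] Each psd Gram tensor of a form $f\in I_{2d}$ belongs to $\Sym(I_d)$.
\item[$(\mathrm{ii})$] If all the $g_i$ have degree $d$, then $\mu$ is injective on $\Sym(I_d)$.
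\item[$(\mathrm{iii})$] Suppose that $n=3$ and $g=(C,p_1,p_2)$, where $\deg p_i=d$, $\deg C=d-e$ and $0<2e<d$. Then $I_d=\R p_1\oplus\R p_2\oplus C\,\R[\x]_e$, and the kernel of $\mu$ on $\Sym(I_d)$ is contained in $\Sym(C\,\R[\x]_e)$. This kernel is zero if $e=1$.
\end{itemize}
\end{lem}
\begin{proof}
$(\mathrm{i})$ If $f=\sum_ip_i^2$, then $\sum_i\ell(p_i^2)=\ell(f)=0$, so each $p_i\in I_d$.

$(\mathrm{ii})$ The $g_i$ are a homogeneous system of parameters, so they are algebraically independent.

$(\mathrm{iii})$ No nontrivial complex linear combination of $p_1,p_2$ vanishes on a component of the curve $C=0$. Otherwise, a second combination would have a zero on that component, which would be a common zero of $g$. This gives the direct sum. An element of the kernel yields a relation
$$
Q(p_1,p_2)+C(a_1p_1+a_2p_2)+C^2G=0,
$$
where $Q$ is a binary quadratic form and $a_1,a_2\in\R[\x]_e$. Factoring $Q$ over $\C$, we deduce from the previous observation that $Q=0$. Thus, $a_1p_1+a_2p_2\in(C)$. As $g$ is a regular sequence in any order, $a_1\in(C,p_2)$ and $a_2\in(C,p_1)$. As $e<d-e$, it follows that $a_1=a_2=0$. The last assertion holds because a quadratic form has only one Gram tensor.
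\end{proof}

\section{Ternary sextics}\label{s3}

\emph{In this section, $n=d=3$ and $\mathcal M$ is the space of $2\times2$ matrices with entries in $\C[\x]_1$. We denote $m^*$ the conjugate transpose of $m\in\mathcal M$.}

\subsection{Discriminants of triple products}
Given $L,L',L''\in\mathcal M$, set $P:=LL'L''$ and define
\begin{align*}
\Delta(L,L',L'')&:=(\tr P)^2-4\det P=(P_{11}-P_{22})^2+4P_{12}P_{21},\\
U(L,L',L'')&:=\operatorname{span}_\C\{P_{11}-P_{22},\,P_{12},\,P_{21}\}.
\end{align*}
The invariance properties of the trace and the determinant give
\begin{equation}\label{sym}
\Delta(L,L',L'')=\Delta(L',L'',L)=\Delta(L''^T,L'^T,L^T).
\end{equation}

Let $\mathcal V$ be the real vector space of the pairs $(m,h)\in\mathcal M^2$ with $h^*=h$. For such a pair, $P=mhm^*$ is Hermitian, so
\begin{equation}\label{three}
\Delta(m,h,m^*)=(P_{11}-P_{22})^2+4(\operatorname{Re}P_{12})^2+4(\operatorname{Im}P_{12})^2 .
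\end{equation}

\begin{example}\label{pauli}
For a vector $a=(a_1,a_2,a_3)$, set
$$
\Lambda(a):=\begin{pmatrix}a_3&a_1-\ii a_2\\a_1+\ii a_2&-a_3\end{pmatrix}.
$$
The traceless part of $\Lambda(a)\Lambda(b)\Lambda(c)$ is $\Lambda\big((a\cdot b)c-(a\cdot c)b+(b\cdot c)a\big)$, where the dot product is bilinear. Take $m:=\Lambda(x,\omega y,\omega^2z)$ and $h:=\Lambda(x,y,z)$, so $m^*=\Lambda(x,\omega^2y,\omega z)$. The traceless part of $mhm^*$ is $\Lambda(v)$, where
$$
v=\big(x(x^2-2y^2-2z^2),\ y(y^2-2x^2-2z^2),\ z(z^2-2x^2-2y^2)\big).
$$
Therefore, $\Delta(m,h,m^*)=4\,v\cdot v=4(x^6+y^6+z^6+24x^2y^2z^2)$.

This sextic is nonsingular. Indeed, a singular point satisfies $x^6=y^6=z^6=-8x^2y^2z^2$. Multiplying the three equalities gives $xyz=0$, so $x=y=z=0$.

The substitution $(y,z)\mapsto(\omega^2y,\omega z)$ turns $(m,h,m^*)$ into $(h,m^*,m)$. Hence $U(h,m^*,m)$ contains $x(x^2-2\omega y^2-2\omega^2z^2)$, which is not in the span $U(m,h,m^*)$ of the entries of $v$.\fin
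\end{example}

\begin{prop}\label{omega}
There exists a non-empty open subset $\Omega$ of $\mathcal V$ such that each $(m,h)\in\Omega$ has the following properties, where $P:=mhm^*$:
\begin{itemize}
\item[$(\mathrm{i})$] The system $(P_{11}-P_{22},\operatorname{Re}P_{12},\operatorname{Im}P_{12})$ is $3$-exposed.
\item[$(\mathrm{ii})$] $\Delta(m,h,m^*)$ is nonsingular.
\item[$(\mathrm{iii})$] $\dim\big(U(m,h,m^*)+U(h,m^*,m)\big)\geq4$.
\end{itemize}
\end{prop}
\begin{proof}
Conditions $(\mathrm{ii})$ and $(\mathrm{iii})$ are Zariski open in $\mathcal V$ and hold in Example \ref{pauli}, so they hold on a dense open set. Condition $(\mathrm{i})$ is open by Lemma \ref{open}. It remains to satisfy it once. Set $\zeta:=x+\ii y$, $\nu:=\zeta\ol\zeta$ and
$$
m:=\begin{pmatrix}\zeta&z\\-\ol\zeta&\zeta\end{pmatrix},\qquad
h:=\begin{pmatrix}7z&\ol\zeta\\ \zeta&12z\end{pmatrix}.
$$
Multiplying out, we obtain $P_{11}-P_{22}=p$ and $P_{21}=q$, where
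\begin{equation}\label{pq}
p:=12z^3-10z\nu+\zeta^3+\ol\zeta^3,\qquad q:=12z^2\zeta-8z\ol\zeta^2+\nu\zeta .
\end{equation}
The system $(p,\operatorname{Re}q,\operatorname{Im}q)$ is $3$-exposed by Lemma \ref{A1}.
\end{proof}

\subsection{Three conjugate factors}
We now choose the three factors in a single Galois orbit.

\begin{thm}[Ternary sextics]\label{sextic}
Let $K\subset\R$ be a cubic field with only one real embedding, for instance $K=\Q(\sqrt[3]2)$. Then there exists a nonsingular positive definite form $f\in\Q[x,y,z]_6$ such that, for each subfield $E$ of $\R$, the form $f$ is $E$-sos if and only if $K\subset E$.
\end{thm}
\begin{proof}
Let $\sigma_0$ be the inclusion of $K$ in $\R$ and let $\sigma_1,\sigma_2=\ol{\sigma_1}$ be the other embeddings of $K$ in $\C$. The Galois closure of $K$ is $N=K(\sqrt{-\delta})$, where $-\delta<0$ is the discriminant of $K$. Identify the Galois group of $N|\Q$ with the permutations of $\{0,1,2\}$ by $\tau\sigma_i=\sigma_{\tau(i)}$. The even permutations fix $k:=\Q(\sqrt{-\delta})$, and the odd ones act on $k$ as complex conjugation.

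\textsc{Step I.} \emph{Choice of the factors.} Fix a $\Q$-basis $\theta_1,\theta_2,\theta_3$ of $K$. For Hermitian matrices $H_1,H_2,H_3\in\mathcal M$, define
$$\textstyle
L_i:=\sum_{j=1}^3\sigma_i(\theta_j)H_j\qquad(i=0,1,2).
$$
Then $L_0^*=L_0$ and $L_2=L_1^*$. The matrix $(\sigma_i(\theta_j))$ is invertible, so $(H_1,H_2,H_3)\mapsto(L_1,L_0)$ is an $\R$-linear isomorphism onto $\mathcal V$. The Hermitian matrices with coefficients in $k$ are dense among all Hermitian matrices. We may thus choose the $H_j$ with coefficients in $k$ and with $(L_1,L_0)\in\Omega$. Set $P:=L_1L_0L_2$ and $f:=\Delta(L_1,L_0,L_2)\in N[\x]$.

\textsc{Step II.} \emph{The form $f$ is rational.} If $\tau$ is even, then $\tau(L_i)=L_{\tau(i)}$. Thus, $\tau$ permutes the factors cyclically and $\tau(f)=f$ by \eqref{sym}. If $\tau$ is odd, then $\tau(H_j)=\ol{H_j}=H_j^T$, so $\tau(L_i)=L_{\tau(i)}^T$. By \eqref{sym},
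$$
\tau(f)=\Delta(L_{\tau(2)},L_{\tau(0)},L_{\tau(1)})=f,
$$
because $(\tau(2),\tau(0),\tau(1))$ is a cyclic rearrangement of $(1,0,2)$. Hence $f\in\Q[\x]$.

\textsc{Step III.} \emph{The only psd Gram tensor.} As $P$ is Hermitian and $N\cap\R=K$, we can write $P_{11}-P_{22}=p_1$ and $P_{12}=p_2+\sqrt{-\delta}\,p_3$ with $p_i\in K[\x]$. By \eqref{three},
$$
f=p_1^2+4p_2^2+4\delta p_3^2 .
$$
As $\delta$ is a positive integer, $f$ is $K$-sos. It is nonsingular by Proposition \ref{omega}$(\mathrm{ii})$, hence positive definite. Let $\vartheta$ be the Gram tensor given by this identity. By Proposition \ref{omega}$(\mathrm{i})$ and Lemma \ref{rigid}$(\mathrm{i})(\mathrm{ii})$, it is the only psd Gram tensor of $f$.

The range of $\vartheta$ is the $3$-dimensional space $U(L_1,L_0,L_2)$. One of the two $3$-cycles maps this space onto $U(L_0,L_2,L_1)$, which is different by Proposition \ref{omega}$(\mathrm{iii})$. Consequently, $\vartheta$ is not rational, so its coefficients generate $K$. If $f$ is $E$-sos, these coefficients belong to $E$, that is, $K\subset E$.
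\end{proof}

\subsection{Cubic fields are the smallest possible}
We use the following result of \cite[Cor.3.5]{cs}, which builds on \cite{bl}: \emph{a positive definite ternary sextic on the boundary of the cone of $\R$-sos forms has exactly one psd Gram tensor, and this tensor has rank $3$.}

\begin{prop}\label{odd}
Let $f\in\Q[x,y,z]_6$ be positive definite and $\R$-sos, but not $\Q$-sos. Then the coefficients of its only psd Gram tensor generate a number field with exactly one real embedding. In particular, the degree of this field is odd and at least $3$.
\end{prop}
\begin{proof}
By Lemma \ref{interior}, the quoted result applies. The psd Gram tensor $\vartheta$ is the only point of a semialgebraic set defined over $\Q$, so its coefficients generate a number field $K\subset\R$. As $f$ is not $\Q$-sos, $K\neq\Q$.

Let $\sigma$ be a real embedding of $K$. Then $\sigma(\vartheta)$ is a real Gram tensor of $f$ of rank $3$. If it is not psd, then $f=\pm q_1^2\pm q_2^2-q_3^2$ for some real cubics $q_i$. By the Borsuk--Ulam theorem, the odd functions $q_1,q_2$ have a common zero on the unit sphere. There $f\leq0$, which is a contradiction. Hence $\sigma(\vartheta)=\vartheta$ and $\sigma$ is the inclusion.
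\end{proof}

\section{Quaternary quartics and ternary octics}\label{s4}

\emph{In this section, $K=\Q(\sqrt D)\subset\R$ is a real quadratic field and $\sigma$ is its nontrivial automorphism.}

\subsection{Splitting a tensor into conjugate halves}\label{split}
Let $W\subset\Q[\x]_d$ be a subspace with basis $e_0,\ldots,e_{2r-1}$ and let
$$\textstyle
\rho:=\sum_ic_i\,e_i\otimes e_i,\qquad c_i\in\Q\setminus\{0\}.
$$
Let $b$ be the symmetric bilinear form on $W$ inverse to $\rho$, so the $e_i$ are orthogonal and $b(e_i,e_i)=1/c_i$. We extend it to $W_E:=W\otimes_\Q E$ for each $E\subset\C$. If $U$ is a nondegenerate subspace with orthogonal basis $(u_j)$, the tensor
$$\textstyle
\rho_U:=\sum_jb(u_j,u_j)^{-1}\,u_j\otimes u_j
$$
is inverse to $b|_U$. It depends only on $U$, and continuously so. Moreover, $\rho=\rho_U+\rho_{U^\perp}$.

Denote $\mathcal P$ the set of the $r$-dimensional subspaces of $W_\R$ on which $b$ is positive definite. It is open in the Grassmannian. If $U\in\mathcal P$, then $\rho_U$ is psd with range $U$.

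\begin{defn}
A subspace $U\in\mathcal P$ is \emph{$K$-split} if it has a basis in $W_K$ and $\sigma(U)=U^\perp$.\fin
\end{defn}

If $U$ is $K$-split, then $\rho_U$ has coefficients in $K$ and
\begin{equation}\label{halves}
\rho_U+\sigma(\rho_U)=\rho .
\end{equation}

\begin{lem}\label{dense}
Suppose that the indices can be grouped into $r$ disjoint pairs $(i,j)$, each with an element $\lambda_{ij}\in K$ such that
$$
\lambda_{ij}\,\sigma(\lambda_{ij})=-c_j/c_i\qquad\text{and}\qquad 1/c_i+\lambda_{ij}^2/c_j>0 .
$$
Then the $K$-split subspaces are dense in $\mathcal P$.
\end{lem}
\begin{proof}
The $r$ vectors $e_i+\lambda_{ij}e_j$ are pairwise orthogonal and have positive square. Each of them is orthogonal to the conjugates of all of them. Hence they span a $K$-split subspace. Rational isometries of $b$ map $K$-split subspaces to $K$-split subspaces, and real isometries act transitively on $\mathcal P$ by Witt's theorem. Finally, rational isometries are dense among the real ones: write a real isometry as a product of reflections, and approximate their vectors by rational vectors.
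\end{proof}

\subsection{Quaternary quartics}
We apply this construction to a tensor with $\mu(\rho)=0$.

\begin{thm}[Quaternary quartics]\label{quartic}
There exists a nonsingular form $f\in\Q[w,x,y,z]_4$ that is $\R$-sos but not $\Q$-sos.
\end{thm}
\begin{proof}
\textsc{Step I.} \emph{The relation.} Consider the linearly independent quadrics
\begin{gather*}
e_0:=w^2+x^2+y^2+z^2,\qquad e_1:=w^2-y^2,\qquad e_2:=x^2-z^2,\\
e_3:=wx-yz,\quad e_4:=wy+xz,\quad e_5:=wy-xz,\quad e_6:=wz,\quad e_7:=xy.
\end{gather*}
Expanding, one checks that
$$
-e_0^2+e_1^2+e_2^2+2e_3^2+3e_4^2+e_5^2+2e_6^2+2e_7^2=0.
$$
Thus, $\mu(\rho)=0$ for $(c_0,\ldots,c_7):=(-1,1,1,2,3,1,2,2)$. Let $K:=\Q(\sqrt{10})$ and $\varepsilon:=3+\sqrt{10}$, which has norm $-1$. Lemma \ref{dense} applies with
$$
\lambda_{10}:=\varepsilon^{-2},\qquad\lambda_{25}=\lambda_{67}:=\varepsilon,\qquad\lambda_{34}:=1+\tfrac12\sqrt{10}.
$$

Let $U_0$ be the span of
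\begin{equation}\label{four}
w^2-x^2-3y^2-z^2,\qquad wx-yz,\qquad wy-3xz,\qquad wz-6xy.
\end{equation}
These quadrics are $2e_1-e_0$, $e_3$, $2e_5-e_4$ and $e_6-6e_7$. They are pairwise orthogonal and have positive square, so $U_0\in\mathcal P$. By Lemma \ref{A2}, $U_0$ is $2$-exposed.

\textsc{Step II.} \emph{Nonsingularity.} The elements of $W$ have no common zero, so they define a morphism $\phi$ from $\PP^3$ to the smooth quadric $X:=\{\rho=0\}\subset\PP^7$. In suitable coordinates, the divisor $Y:=X\cap\{\rho_{U_0}=0\}$ has equations
$$
t_1^2+\cdots+t_4^2=t_5^2+\cdots+t_8^2=0.
$$
Its singular locus consists of two smooth surfaces, which have codimension $4$ in $X$. The group $\mathrm{SO}(b)$ acts transitively on $X$. By Kleiman's transversality theorem \cite[Thm.III.10.8]{ha}, for $\gamma$ in a non-empty Zariski open subset of $\mathrm{SO}(b)$, the image of $\phi$ misses the singular locus of $\gamma Y$ and the scheme $\phi^{-1}(\gamma Y)$ is a smooth surface. This scheme is defined by the quartic $\mu(\rho_{\gamma U_0})$.

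Such a Zariski open set contains real points arbitrarily close to the identity. By Lemma \ref{open}, the $2$-exposed subspaces $U\in\mathcal P$ with $\mu(\rho_U)$ nonsingular therefore form a non-empty open set. By Lemma \ref{dense}, one of them is $K$-split. We fix it.

\textsc{Step III.} \emph{Conclusion.} Set $\vartheta:=\sqrt{10}\,\rho_U$ and $f:=\mu(\vartheta)$. By \eqref{halves}, $\sigma(\mu(\rho_U))=-\mu(\rho_U)$, so $f$ is rational. By Lemma \ref{rigid}$(\mathrm{i})(\mathrm{ii})$, $\vartheta$ is its only psd Gram tensor. It is not rational, because its range $U$ satisfies $\sigma(U)=U^\perp\neq U$.
\end{proof}

\begin{remark}
This does not conflict with Hillar's theorem on totally real fields. The tensor $\vartheta$ has coefficients in $K$, but $\sigma(\vartheta)$ is not psd, and $f$ is not $K$-sos.\fin
\end{remark}

\subsection{Ternary octics}
Here we use a relation that holds only modulo the square of $C:=xyz$. Define
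\begin{align*}
g(x,y,z)&:=7x^4-12x^3(y+z)+6x(y^3+z^3)+2y^2z^2-\tfrac67x^2yz,\\
A&:=g(x,y,z)+\omega\,g(y,z,x)+\omega^2g(z,x,y),\\
B_1&:=\textstyle7\sum x^4-30\sum x^3y+47\sum x^2y^2+\tfrac{222}7\sum x^2yz,\\
B_2&:=\textstyle7\sum x^4-13\sum x^2y^2+\tfrac{162}7\sum x^2yz,
\end{align*}
where each sum runs over the distinct monomials obtained by permuting the variables. Write $A=e_2+\sqrt{-3}\,e_3$, with $e_2,e_3\in\Q[\x]_4$.

\begin{lem}\label{data}
We have:
\begin{itemize}
\item[$(\mathrm{i})$] $A\ol A-B_1B_2=C^2q_0$ for some $q_0\in\Q[\x]_2$.
\item[$(\mathrm{ii})$] The curves $A\ol A=0$ and $C=0$ meet in $24$ distinct points.
\item[$(\mathrm{iii})$] The system $(C,e_2,e_3)$ is $4$-exposed.
\item[$(\mathrm{iv})$] $B_1,B_2,e_2,e_3$ are linearly independent modulo $C$.
\end{itemize}
\end{lem}

The proof is given in Subsection \ref{A3}.

\begin{thm}[Ternary octics]\label{octic}
There exists a nonsingular form $f\in\Q[x,y,z]_8$ that is $\R$-sos but not $\Q$-sos.
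\end{thm}
\begin{proof}
Set $e_0:=\frac12(B_1+B_2)$, $e_1:=\frac12(B_1-B_2)$ and $(c_0,\ldots,c_3):=(-1,1,1,3)$. By Lemma \ref{data}$(\mathrm{i})$, $\mu(\rho)=C^2q_0$. Lemma \ref{dense} applies to $K:=\Q(\sqrt3)$, with $\lambda_{10}:=2-\sqrt3$ and $\lambda_{23}:=\sqrt3$.

The span $U_0$ of $e_2,e_3$ belongs to $\mathcal P$, and $\mu(\rho_{U_0})=A\ol A$. Properties $(\mathrm{ii})$ and $(\mathrm{iii})$ of Lemma \ref{data} are open. Hence there is a $K$-split subspace $U$, with basis $p_1,p_2$, such that $(C,p_1,p_2)$ is $4$-exposed and the octic $G:=\mu(\rho_U)$ meets $C=0$ in $24$ distinct points.

By \eqref{halves}, $G+\sigma(G)=C^2q_0$. Therefore, for each $q\in\Q[\x]_2$, the form
$$
f:=\sqrt3\,G+C^2\big(q-\tfrac{\sqrt3}2q_0\big)
$$
is fixed by $\sigma$, that is, rational. The linear system spanned by $G$ and $C^2\C[\x]_2$ has the previous $24$ points as its base locus. By B\'ezout's theorem, these intersections are transversal. Thus, at each of them, $\nabla f=\sqrt3\,\nabla G\neq0$. By Bertini's theorem, $f$ is nonsingular for $q$ in a non-empty Zariski open set. Choose a rational $q$ in this set such that $q-\frac{\sqrt3}2q_0$ is positive definite.

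Then $f$ has a psd Gram tensor $\vartheta$ with coefficients in $K$ and range $U\oplus C\,\R[\x]_1$. By Lemma \ref{rigid}$(\mathrm{i})(\mathrm{iii})$, it has no other. If $\vartheta$ were rational, its range would contain $U+\sigma(U)=W_\R$. This is impossible, because the range has dimension $2$ modulo $C$, whereas $W_\R$ has dimension $4$ modulo $C$ by Lemma \ref{data}$(\mathrm{iv})$.
\end{proof}

\section{The classification}\label{s5}

\subsection{Ternary forms of degree at least ten}\label{high}
\emph{In this subsection, $n=3$ and $d\geq5$.} There is now enough room to insert the quartic $F$ of \eqref{F} into an exposed system.

\begin{lem}\label{grid}
There exists a $d$-exposed system $(C,p_1,p_2)$ of degrees $(d-2,d,d)$.
\end{lem}
\begin{proof}
Set $C:=\prod_{i=1}^{d-2}(x-iz)$ and $p_1:=\prod_{j=1}^d(y-jz)$. These curves meet transversally in the grid $Z$ of the points $(i,j,1)$. Hence $V:=\R[\x]_d/(C,p_1)_d$ is the space of the restrictions to $Z$ of forms of degree $d$.

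Let $Z'\subset Z$ be a subgrid given by three values of $i$ and all values of $j$. The functions $x^ay^b$ with $a\leq2$ and $b\leq d-1$ are a basis of $\R^{Z'}$. The restrictions of polynomials of degree $\leq d$ are spanned by all of them except $x^2y^{d-1}$. Thus, up to scaling, the evaluations at the points of $Z'$ satisfy exactly one linear relation on $V$. It is the product of two divided differences, so all its coefficients are nonzero.

Fix $P_0\in Z$. For real weights $\lambda=(\lambda_P)_{P\in Z\setminus\{P_0\}}$, set
$$\textstyle
\langle p,q\rangle_\lambda:=\sum_{P\neq P_0}\lambda_P\,p(P)q(P).
$$
The evaluation at $P_0$ is a combination of the other evaluations, so positive weights give an inner product on $V$. Whenever $\langle\,,\rangle_\lambda$ is nondegenerate, let $r_\lambda\in V$ be defined by $\langle r_\lambda,q\rangle_\lambda=q(P_0)$ for all $q\in V$. It is a rational function of $\lambda$.

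We claim that, for each $P\neq P_0$, the function $r_\lambda(P)$ is not identically zero. Choose $Z'$ containing $P$ and $P_0$. Extend $Z'\setminus\{P_0\}$ to a set $B\subset Z\setminus\{P_0\}$ whose evaluations form a basis of the dual of $V$, and let $\lambda$ be the indicator function of $B$. Then $r_\lambda(P)$ is the coefficient at $P$ in the expansion of the evaluation at $P_0$ in this basis. It is nonzero by the previous paragraph, as claimed.

We can therefore choose positive weights such that $r_\lambda$ has no zero on $Z\setminus\{P_0\}$. In addition, $r_\lambda(P_0)=\langle r_\lambda,r_\lambda\rangle_\lambda>0$. Let $p_2\in\R[\x]_d$ represent $r_\lambda$. Then $C,p_1,p_2$ have no common zero. Define
$$\textstyle
\ell(G):=\sum_{P\neq P_0}\lambda_PG(P)-G(P_0)/r_\lambda(P_0).
$$
By the Cauchy--Schwarz inequality, $\ell(p^2)\geq0$ for all $p\in\R[\x]_d$, with equality if and only if $p\in(C,p_1,p_2)_d$.
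\end{proof}

\begin{thm}\label{large}
There exists a nonsingular form $f\in\Q[x,y,z]_{2d}$ that is $\R$-sos but not $\Q$-sos.
\end{thm}
\begin{proof}
By Lemmas \ref{grid} and \ref{open}, we can choose a $d$-exposed system $(C,p_1,p_2)$ of degrees $(d-2,d,d)$ with rational coefficients. We can also impose two non-empty Zariski open conditions: $p_1+\ii p_2$ is nonsingular, and $p_1,p_2,CF$ have no common zero. For a positive rational number $t$, consider the $\R$-sos form
$$
f:=t(p_1^2+p_2^2)+C^2F .
$$
This pencil has finitely many base points, and the gradient of $p_1^2+p_2^2$ is nonzero at each of them. By Bertini's theorem, $f$ is nonsingular for all but finitely many $t$.

Suppose that $f$ has a rational psd Gram tensor $\vartheta$. By Lemma \ref{rigid}$(\mathrm{i})$, it is given by a rational positive semidefinite matrix in the basis consisting of $p_1,p_2$ and the products of $C$ with the six quadratic monomials. The formula defining $f$ gives a second Gram tensor, which is block diagonal in this basis. By Lemma \ref{rigid}$(\mathrm{iii})$ with $e=2$, the two differ only in the last $6\times6$ block. Hence this block of $\vartheta$ is a rational positive semidefinite Gram matrix of $F$. This is a contradiction, because $F$ is not $\Q$-sos.
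\end{proof}

\subsection{The main theorem}
We are ready to answer Question B.

\begin{thm}\label{main}
Let $n,d\geq1$. The following conditions are equivalent:
\begin{itemize}
\item[$(\mathrm{i})$] There exists a nonsingular form in $\Q[\x]_{2d}$ that is $\R$-sos but not $\Q$-sos.
\item[$(\mathrm{ii})$] There exists a positive definite form in $\Q[\x]_{2d}$ that is $\R$-sos but not $\Q$-sos.
\item[$(\mathrm{iii})$] $n\geq3$, $2d\geq4$ and $(n,2d)\neq(3,4)$.
\end{itemize}
\end{thm}
\begin{proof}
$(\mathrm{i})\Longrightarrow(\mathrm{ii})$ A nonsingular $\R$-sos form is positive definite.

$(\mathrm{ii})\Longrightarrow(\mathrm{iii})$ If $(\mathrm{iii})$ fails, every nonnegative form is $\R$-sos by Hilbert's theorem \cite{hilb}. Positive definite forms then lie in the interior of the cone of $\R$-sos forms, and Lemma \ref{interior} applies.

$(\mathrm{iii})\Longrightarrow(\mathrm{i})$ Theorems \ref{sextic}, \ref{octic} and \ref{large} cover $n=3$, and Theorem \ref{quartic} covers $(4,4)$. If $f$ is an example in $n$ variables, then $f+x_{n+1}^{2d}$ is nonsingular and $\R$-sos. It is not $\Q$-sos, as one sees by setting $x_{n+1}=0$. This covers all the remaining pairs.
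\end{proof}

\appendix
\section{The explicit calculations}\label{app}

\emph{We use repeatedly the following fact. A real symmetric $s\times s$ matrix that has a nonzero kernel vector and a positive definite principal submatrix of size $s-1$ is positive semidefinite of rank $s-1$.}

\subsection{Three ternary cubics}

\begin{lem}\label{A1}
Let $p,q$ be as in \eqref{pq}. Then $(p,\operatorname{Re}q,\operatorname{Im}q)$ is $3$-exposed.
\end{lem}
\begin{proof}
To find the common zeros of $p,q,\ol q$, regard $z,\zeta,\ol\zeta$ as independent complex coordinates. We have $\ol\zeta q-\zeta\ol q=8z(\zeta^3-\ol\zeta^3)$. If $z=0$, the equations become $\zeta\ol\zeta=0=\zeta^3+\ol\zeta^3$, which have only the trivial solution. If $z=1$, then $\zeta^3=\ol\zeta^3$. Using the symmetry $(\zeta,\ol\zeta)\mapsto(\omega\zeta,\omega^2\ol\zeta)$, we may assume $\zeta=\ol\zeta$. Then $q=\zeta(\zeta-2)(\zeta-6)$, and $p$ takes the values $12,-12,84$ at its roots. Hence there is no common zero.

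Define a $\C$-linear functional $\ell$ on sextics by the following table. We give conjugate monomials the same value, and all other monomials in $z,\zeta,\ol\zeta$ the value $0$. Thus, $\ell$ is real on real sextics.
$$
\begin{array}{c|ccccccc}
&z^6&z^4\nu&z^2\nu^2&\nu^3&z^3\zeta^3&z\nu\zeta^3&\zeta^6\\\hline
\ell&5/12&1&8&176&5/2&34&134
\end{array}
$$
The Hermitian form $\ell(u\ol v)$ on $\C[\x]_3$ is the orthogonal sum of four blocks. On $(z^3,z\nu,\zeta^3+\ol\zeta^3)$ and on $(z^2\zeta,z\ol\zeta^2,\nu\zeta)$, its matrices are
$$
\begin{pmatrix}5/12&1&5\\1&8&68\\5&68&620\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&5/2&8\\5/2&8&34\\8&34&176\end{pmatrix}.
$$
The third block is the conjugate of the second one. The fourth is spanned by $\zeta^3-\ol\zeta^3$, where the form has the value $84$. The two matrices have the kernel vectors $(12,-10,1)$ and $(12,-8,1)$, and their upper left $2\times2$ submatrices are positive definite. Therefore, the form is positive semidefinite and its kernel is spanned by $p,q,\ol q$.
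\end{proof}

\subsection{Four quaternary quadrics}

\begin{lem}\label{A2}
The quadrics \eqref{four} form a $2$-exposed system.
\end{lem}
\begin{proof}
Consider a common zero of the last three quadrics. If one coordinate vanishes, so do all products of two distinct coordinates. We are then at a coordinate point, where the first quadric is nonzero. Otherwise, $w^2=18x^2=6y^2=3z^2$, and the first quadric equals $w^2/9\neq0$.

Define $\ell$ by the following table, with value $0$ on the other monomials.
$$
\begin{array}{ccccccccccc}
w^4&x^4&y^4&z^4&w^2x^2&w^2y^2&w^2z^2&x^2y^2&x^2z^2&y^2z^2&wxyz\\\hline
288&3&11&48&18&54&108&3&6&18&18
\end{array}
$$
On $(w^2,x^2,y^2,z^2)$, $(wx,yz)$, $(wy,xz)$ and $(wz,xy)$, the form $\ell(p^2)$ has the mutually orthogonal blocks
$$
\begin{pmatrix}288&18&54&108\\18&3&3&6\\54&3&11&18\\108&6&18&48\end{pmatrix},\quad
\begin{pmatrix}18&18\\18&18\end{pmatrix},\quad
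\begin{pmatrix}54&18\\18&6\end{pmatrix},\quad
\begin{pmatrix}108&18\\18&3\end{pmatrix}.
$$
They have the kernel vectors $(1,-1,-3,-1)$, $(1,-1)$, $(1,-3)$ and $(1,-6)$. The lower right $3\times3$ submatrix of the first block has leading minors $3,24,432$. Hence the form is positive semidefinite and its kernel is spanned by \eqref{four}.
\end{proof}

\subsection{Proof of Lemma \ref{data}}\label{A3}
A cyclic permutation of the variables multiplies $A$ by a primitive cube root of unity, and the exchange of $y$ and $z$ maps $A$ to $\ol A$. In particular, $A\ol A$ is symmetric, so it is enough to work along the line $x=0$. Modulo $x^2$, we have $A\equiv st+xa$, $B_1\equiv s\ol s+xb_1$ and $B_2\equiv t\ol t+xb_2$, where
\begin{align*}
s&:=(3+\omega)y^2-6yz+(3+\omega^2)z^2,\qquad t:=(1+3\omega)y^2+(1+3\omega^2)z^2,\\
st&=7\omega y^4-(6+18\omega)y^3z+2y^2z^2-(6+18\omega^2)yz^3+7\omega^2z^4,\\
a&:=(6-12\omega)y^3+(6-12\omega^2)z^3-\tfrac67yz(\omega y+\omega^2z),\\
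b_1&:=-30(y^3+z^3)+\tfrac{222}7yz(y+z),\qquad b_2:=\tfrac{162}7yz(y+z).
\end{align*}

$(\mathrm{i})$ The forms $2\operatorname{Re}(a\,\ol{st})$ and $b_1t\ol t+b_2s\ol s$ are symmetric in $y,z$. In both of them, the coefficients of $y^7,y^6z,y^5z^2,y^4z^3$ are
$$
-210,\qquad 384,\qquad \tfrac{558}7,\qquad -\tfrac{1602}7 .
$$
Thus, they are equal and $x^2$ divides $A\ol A-B_1B_2$. By symmetry, so does $C^2$.

$(\mathrm{ii})$ With $\eta:=y/z+z/y$, we have $s\ol s=y^2z^2(7\eta^2-30\eta+33)$ and $t\ol t=y^2z^2(7\eta^2-27)$. The four roots $\eta$ are distinct and different from $\pm2$. Hence $A\ol A$ has $8$ distinct zeros on $x=0$, and none of them is a vertex of the triangle $C=0$.

$(\mathrm{iii})$ By $(\mathrm{ii})$, the forms $C,A,\ol A$ have no common zero. Let $\ell$ be the functional on octics that is invariant under permutations of the variables, vanishes on the multiples of $C$, and satisfies
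$$
\big(\ell(x^8),\ell(x^7y),\ell(x^6y^2),\ell(x^5y^3),\ell(x^4y^4)\big)=\big(\tfrac{13591}{49},\tfrac{702}7,82,72,71\big).
$$
Modulo $C$, the quartics have a basis formed by $x^4,y^4,z^4$ and the nine monomials in exactly two variables. On the latter, $\ell(p^2)$ is the orthogonal sum of three copies of
$$
H:=\begin{pmatrix}82&72&71\\72&71&72\\71&72&82\end{pmatrix},
$$
whose leading minors are $82,638,5445$. As $H\,(12,2,-6)^T=7\,(\tfrac{702}7,82,72)^T$, the quartic
$$
g_x:=7x^4-12x^3(y+z)-2x^2(y^2+z^2)+6x(y^3+z^3)
$$
is orthogonal to these nine monomials. So are its cyclic permutations $g_y$ and $g_z$. Moreover,
\begin{align*}
\ell(g_x^2)&=7\ell(g_xx^4)=13591-2\cdot6548=495,\\
\ell(g_xg_y)&=7\ell(g_xy^4)=3479-2984=495 .
\end{align*}
Hence $\ell(p^2)$ is positive semidefinite, and its kernel modulo $C$ consists of the combinations of $g_x,g_y,g_z$ whose coefficients add up to zero. Finally, $g\equiv g_x+2\sum x^2y^2$ modulo $C$, so $A\equiv g_x+\omega g_y+\omega^2g_z$. The kernel is therefore $(C,e_2,e_3)_4$.

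$(\mathrm{iv})$ Modulo $C$, the forms $B_1,B_2$ are not proportional and are fixed by cyclic permutations. The forms $A,\ol A$ are nonzero eigenvectors with the two other eigenvalues. Hence the four forms are linearly independent.\qed

\begin{thebibliography}{Hilb}

\bibitem[Bl]{bl} G. Blekherman: Nonnegative polynomials and sums of squares. \emph{J. Amer. Math. Soc.} \textbf{25} (2012), no. 3, 617--635.

\bibitem[CS]{cs} J. Capco, C. Scheiderer: Two remarks on sums of squares with rational coefficients. arXiv:1905.13282.

\bibitem[Ha]{ha} R. Hartshorne: Algebraic geometry. \emph{Graduate Texts in Mathematics} \textbf{52}. Springer-Verlag, New York (1977).

\bibitem[Hilb]{hilb} D. Hilbert: \"Uber die Darstellung definiter Formen als Summe von Formenquadraten. \emph{Math. Ann.} \textbf{32} (1888), no. 3, 342--350.

\bibitem[Hi]{hi} C.J. Hillar: Sums of squares over totally real fields are rational sums of squares. \emph{Proc. Amer. Math. Soc.} \textbf{137} (2009), no. 3, 921--930.

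\bibitem[La1]{la1} S. Laplagne: Facial reduction for exact polynomial sum of squares decompositions. arXiv:1810.04215.

\bibitem[La2]{la2} S. Laplagne: Sum of squares decomposition of positive polynomials with rational coefficients. \emph{J. Pure Appl. Algebra} \textbf{228} (2024), no. 7, Paper No. 107631.

\bibitem[LV]{lv} S. Laplagne, M. Valdettaro: Strictly positive polynomials in the boundary of the SOS cone. arXiv:2012.05951.

\bibitem[Sch]{sch} C. Scheiderer: Sums of squares of polynomials with rational coefficients. \emph{J. Eur. Math. Soc.} \textbf{18} (2016), no. 7, 1495--1513.

\end{thebibliography}

\end{document}
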